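\documentclass[smallextended]{svjour3}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Quasinormal Modes of dRGT Black Holes for arbitrary graviton mass: a uniform spectral gap and diffusive relaxation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{QNMs of dRGT Black Holes for arbitrary graviton mass}
\institute{}
\maketitle

\begin{abstract}
We study the massless scalar quasinormal modes (QNMs) of neutral and charged de Sitter black holes in dRGT massive gravity, for all parameters and multipoles at once. Let $r_h<r_c$ be the horizon radii and $\kappa$ the smaller surface gravity. We prove that each multipole has at most one QNM with damping below $c_0\kappa/N^3$, where $c_0$ is an absolute constant and $N\le1+\ln(r_c/r_h)$ is explicit. The exponent $3$ is optimal. The exceptional mode is purely imaginary and diffusive, $\omega\simeq-il(l+1)(r_c-r_h)/(r_c^2+r_h^2)$, with a uniform error bound. Earlier numerical work found the frequencies to grow with the graviton mass $m_g$. We show that at large $m_g$ all of them diverge except the diffusive ones. The fundamental frequency of the black hole therefore saturates, and for some couplings it tends to zero.
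\end{abstract}

\section{Introduction}

A disturbed black hole settles down through damped oscillations, its quasinormal modes (QNMs) \cite{RW,Vish}. When there is also a cosmological horizon, the least damped QNM sets the rate of the final decay. This mode need not oscillate, since the photon sphere modes compete with purely imaginary ones \cite{Brady,Cardoso}. To identify it one has to control all multipoles and overtones together.

Individual frequencies are usually computed by the WKB method \cite{IW} or the Asymptotic Iteration Method (AIM) \cite{Cho}. Such computations cannot show that no slower mode has been missed. Rigorous results on the spectrum exist in general relativity. They concern a fixed Schwarzschild-de Sitter or slowly rotating Kerr-de Sitter black hole \cite{SZ,BH,Dyatlov,HZ}, the limit of small mass \cite{HX,Hintz1}, and the near-extremal limit \cite{Hintz2}. We know of no earlier bound on the damping that is uniform over a whole family of charged de Sitter black holes.

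De Rham, Gabadadze and Tolley (dRGT) gave the graviton a mass $m_g$ without introducing the Boulware-Deser ghost \cite{dRGT}. Ghosh, Tannukij and Wongjun found a class of black holes in this theory \cite{GTW}. Prasia and Kuriakose \cite{PK} computed their scalar QNMs by AIM for $l=2,3$ and $m_g=0.8,\,1$. They concluded that the frequencies of neutral black holes grow in magnitude with $m_g$, and that the damping of charged ones grows too. Burikham, Ponglertsakul and Tannukij \cite{BPT} treated charged massive fields and reported purely imaginary modes. The same form of metric occurs in $f(R)$ gravity, where purely imaginary modes were computed in \cite{Aragon}. It also occurs in Weyl gravity, where Konoplya \cite{Konoplya} observed numerically that the linear term causes long-lived ringing.

This paper determines the slowly damped spectrum of every de Sitter black hole of this class. Theorem 1 gives a strip below the real axis which contains only diffusive modes, and locates these modes. Theorem 2 shows that the width of the strip has the optimal form. Theorem 3 shows that the growth seen in \cite{PK} is shared, at large $m_g$, by all modes except one in each multipole, and that it fails for the fundamental mode. The leading term of the diffusive frequency comes from perturbing the zero mode, a familiar idea \cite{KSS,Dyatlov}. The main work is to make its error uniform and to exclude every other mode.

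Section 2 reviews the tools we need. Section 3 derives the uniform gap. Section 4 applies it to the dependence on $m_g$ of neutral and charged black holes, and Section 5 gives our conclusions.

\section{Review of flux and WKB estimates}

We write $X\lesssim Y$ or $X=O(Y)$ for a bound with an absolute constant, and $X\asymp Y$ if also $Y\lesssim X$. In Sections 2 and 3 no constant depends on the black hole, the multipole or the frequency. A prime on a function denotes $d/dx$.

Consider
\begin{equation}\label{schr}
\psi''=(s^2+V)\psi,\qquad s=-i\omega=-\sigma+i\tau ,
\end{equation}
where $V$ is real and decays, with its derivatives, at least like $e^{-2\kappa|x|}$. The damping is $\sigma=-\mathrm{Im}\,\omega$, and by conjugation we may take $\tau\ge0$. For $\sigma<\kappa$ there are outgoing Jost solutions $\psi_1\sim e^{sx}$ at $-\infty$ and $\psi_2\sim e^{-sx}$ at $+\infty$. They are analytic in $s$, and their relative corrections decay like $e^{-2\kappa|x|}$. The quasinormal frequencies are the zeros of their Wronskian. Put $v_1=\psi_1'/\psi_1$ and $v_2=-\psi_2'/\psi_2$.

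\paragraph{Flux.} Since $(\mathrm{Im}\,\bar\psi\psi')'=-2\sigma\tau|\psi|^2$, a QNM satisfies
\begin{equation}\label{flux}
|\psi(x_1)|^2\,\mathrm{Im}\,v_1(x_1)+|\psi(x_2)|^2\,\mathrm{Im}\,v_2(x_2)=2\sigma\tau\int_{x_1}^{x_2}|\psi|^2dx .
\end{equation}

\paragraph{WKB error.} We use a form of the Liouville-Green bound \cite{Olver}. Suppose that $\mu=\sqrt{s^2+V}$ has $\mathrm{Im}\,\mu>0$ on $[-\infty,x_1]$. Define $G$ and $\mathcal E$ by
\begin{equation}\label{LG}
v_1=\mu\,\frac{1+G}{1-G}-\frac{\mu'}{2\mu},\qquad \mathcal E=\tfrac12\mu^{-1/2}(\mu^{-1/2})'' .
\end{equation}
Then $G'=-2\mu G-\mathcal E(1-G)^2$, and $G$ decays like $e^{2\kappa x}$ at $-\infty$. Integrating as long as $|G|\le1/2$ gives
\begin{equation}\label{I}
|G(x_1)|\le3I\quad\text{if}\quad I:=\int_{-\infty}^{x_1}|\mathcal E(x)|\exp\Big(2\int_x^{x_1}|\mathrm{Re}\,\mu|\Big)dx\le\frac1{10}.
\end{equation}

\paragraph{Growth on a rising potential.} Write $V=V^+-V^-$ with $V^\pm=\max(\pm V,0)$. Suppose that $V^+$ is nondecreasing and at most $\tau^2$ on $[x_1,\xi]$. Put
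\[
E=|\psi'|^2+(\tau^2-V^+)|\psi|^2,\qquad h=V^-+\sigma^2+2|\sigma|\tau .
\]
Then $E'\le2h|\psi||\psi'|$, so $(\sqrt E)'\le h|\psi|$. Suppose also that $E(x_1)\lesssim K^2|\psi(x_1)|^2$, and let $X(x)=x-x_1+1/K$. Two integrations give
\[
|\psi(x)|\le CKX(x)|\psi(x_1)|+\int_{x_1}^x(x-\tilde x)\,h|\psi|\,d\tilde x .
\]
We divide by $X(x)$ and use $(x-\tilde x)X(\tilde x)/X(x)\le\min(X(\tilde x),\xi-\tilde x)$. Gronwall's inequality yields, on $[x_1,\xi]$,
\begin{equation}\label{growth}
|\psi(x)|\lesssim KX(x)\,|\psi(x_1)|\,\exp\int_{x_1}^{\xi}\min\big(X(\tilde x),\xi-\tilde x\big)\,h\,d\tilde x .
\end{equation}

\section{Quasinormal modes of neutral and charged dRGT black holes}

\subsection{The metric and the effective potential}

The black holes of \cite{GTW} have $ds^2=-f\,dt^2+dr^2/f+r^2d\Omega^2$, where
\begin{gather}
f=1+\zeta-\frac{2M}r+\frac{Q^2}{r^2}+\gamma r-H^2r^2,\label{f}\\
H^2=-m_g^2(1+\alpha+\beta),\quad \gamma=-cm_g^2(1+2\alpha+3\beta),\quad \zeta=c^2m_g^2(\alpha+3\beta).\nonumber
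\end{gather}
Here $\alpha,\beta$ are the couplings and $c$ is the constant in the fiducial metric. In the notation of \cite{PK}, $\Lambda=-3H^2$. By a \emph{de Sitter dRGT black hole} we mean that $M>0$, $H^2>0$, and $f$ is positive between two simple zeros $0<r_h<r_c$. The signs of $r^2f$ near $0$ and at $-\infty$ then give
\begin{equation}\label{roots}
r^2f=H^2(r-r_-)(r-r_h)(r_c-r)(r+r_n),\qquad 0\le r_-<r_h,\quad r_n>0,
\end{equation}
with $r_-=0$ when $Q=0$. Let $\kappa_h,\kappa_c$ be the values of $|f_r|/2$ at $r_h,r_c$, and define
\begin{equation}\label{defs}
\kappa=\min(\kappa_h,\kappa_c),\qquad N=1+\ln\frac{r_c+r_n}{r_h+r_n},\qquad D=\frac{r_c-r_h}{r_c^2+r_h^2}.
\end{equation}
We always have $1\le N\le1+\ln(r_c/r_h)$. Since $\gamma=H^2(r_-+r_h+r_c-r_n)$, we have $N<1+\ln2$ whenever $\gamma\le0$.

A massless test field $\Phi=e^{-i\omega t}Y_{lm}\psi/r$ obeys (\ref{schr}) with
\begin{equation}
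dx=\frac{dr}f,\qquad V=f\Big(\frac L{r^2}+\frac{f_r}r\Big),\qquad L=l(l+1).
\end{equation}
We allow any real $L\ge0$. In terms of $\phi=\psi/r$,
\begin{equation}\label{phi}
(r^2f\phi_r)_r=\Big(L+\frac{s^2r^2}f\Big)\phi .
\end{equation}
There are no growing modes. Such a mode would decay at both horizons, and integrating (\ref{phi}) against $\bar\phi$ would give $s^2\le0$, although $\mathrm{Re}\,s>0$.

\paragraph{The potential has a single barrier.} Put $\zeta_1=1+\zeta$. The coefficients of $r^2,r,r^{-1},r^{-2},\dots,r^{-6}$ in $rV_r$ are
\begin{gather*}
4H^4,\quad-3H^2\gamma,\quad-2MH^2-\gamma(L+\zeta_1),\quad-2\zeta_1L,\\
6M(L-\zeta_1)+3Q^2\gamma,\quad16M^2+4Q^2(2\zeta_1-L),\quad-30MQ^2,\quad12Q^4 .
\end{gather*}
Allowing zeros, and writing $*$ for an unknown sign, their signs are
\[
\begin{array}{ll}
(+,-,-,-,*,*,-,+)&\quad\text{if }\zeta_1>0,\ \gamma>0,\\
(+,+,*,-,*,*,-,+)&\quad\text{if }\zeta_1>0,\ \gamma\le0,\\
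(+,-,*,+,+,*,-,+)&\quad\text{if }\zeta_1\le0,\ \gamma>0 .
\end{array}
\]
The case $\zeta_1,\gamma\le0$ does not occur, because $f$ would have at most one positive zero. By Descartes' rule, $V$ has at most four critical points in $r>0$, counted with multiplicity. If $Q=0$ it has at most two, because the sixth coefficient is then positive and the last two vanish.

On the other hand, $V$ vanishes at $r_h$, at $r_c$, and at a zero of $L+rf_r$ in $(r_h,\infty)$. If $Q\ne0$, it also vanishes at $r_-$ and at a zero of $L+rf_r$ in $(0,r_h)$. Rolle's theorem thus accounts for all the critical points. Between the horizons, therefore, $V^+$ rises to a single maximum at a point $x_*$ and then falls. The potential can be negative only on an interval ending at $r_c$.

\paragraph{Uniform description.} Define
\[
z=\frac{1/r-1/r_c}{1/r_h-1/r_c},\quad \delta=\frac{r_h}{r_c-r_h},\quad
\epsilon_c=\frac{1+r_n/r_c}{1+r_n/r_h},\quad \epsilon_h=\frac{1-r_-/r_h}{1-r_-/r_c},
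\]
so that $0<\epsilon_c,\epsilon_h\le1$. Choose the unit of length so that $H^2(r_c-r_h)(1+r_n/r_h)(1-r_-/r_c)=1$. Then (\ref{roots}) gives $2\kappa_c=\epsilon_c$, $2\kappa_h=\epsilon_h$ and
\begin{gather}
|z'|=P:=z(1-z)\,[z+\epsilon_c(1-z)]\,[1-z+\epsilon_hz],\\
V=U+V_0,\qquad U=\hat LP,\qquad V_0=W(2W-P_z),\qquad W=\frac P{z+\delta},
\end{gather}
where $\hat L=L(1/r_h-1/r_c)$.

The function $\ln P$ is strictly concave, and $1/z-2/(1-z)\le P_z/P\le2/z-1/(1-z)$. So $P$ has a single maximum $z_0\in[1/3,2/3]$. This is the photon sphere, and we call its tortoise coordinate $x_0$. It divides the exterior into two sides, on which we put
\[
(w,\epsilon,w_*)=\begin{cases}(z,\ \epsilon_c,\ r_h/r_c)&\text{on the cosmological side},\\ (1-z,\ \epsilon_h,\ \epsilon_h)&\text{on the black hole side}.\end{cases}
\]
On both sides $1\le\epsilon/w_*\le e^N$. Note that $r_h/r_c=\delta/(1+\delta)$. Let $k=w+\epsilon$ and $y=|z-z_0|$. \emph{When one side is considered alone, we orient $x$ so that it increases from the horizon to $x_0$.}

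On each side $P\asymp wk$ and $-(\ln P)_{ww}\asymp w^{-2}$. Integrating the latter from the photon sphere gives $P_w\asymp ky$. Hence
\begin{equation}\label{U}
w'\asymp wk,\qquad U\asymp\hat Lwk,\qquad U'\asymp kyU,\qquad |U''|\lesssim k^2U .
\end{equation}
For $x<\tilde x\le x_0$, with tildes marking values at $\tilde x$, the first relation gives
\begin{equation}\label{dist}
\tilde x-x\lesssim\frac1\epsilon\ln\min\Big(\frac{\tilde w}w,\frac kw\Big)\le\frac1w .
\end{equation}
Suppose in addition that $U\asymp\tilde U\asymp\tau^2$, and put $u=k\tau(\tilde x-x)$. Then $w\asymp\tilde w$, $k\asymp\tilde k$ and $y-\tilde y=\tilde w-w\asymp wu/\tau$. Since $\tilde w+\tilde y\asymp1$ and $U_w\asymp\tau^2y/w$, we obtain
\begin{equation}\label{top}
u\lesssim\tau,\qquad \tau y\asymp\tau\tilde y+u,\qquad \tilde U-U\asymp\tau yu .
\end{equation}

To estimate $V_0$, write $W=\theta R$ with $\theta=w/(z+\delta)$ and $R=P/w\le k$, so that $d/dx=R\,w\partial_w$. The polynomials $R$ and $P_z$ are $O(k)$, and become $O(w)$ when $w\partial_w$ is applied once or twice. Under the same operations $\theta$ becomes $O(\chi)$, where
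\[
\chi=\frac wk+\frac{ww_*}{(w+w_*)^2}.
\]
Therefore
\begin{equation}\label{V0}
|V_0|\lesssim k^2\theta\lesssim k^2\min(1,w/w_*),\qquad |V_0'|\lesssim k^3\chi,\qquad |V_0''|\lesssim k^4\chi .
\end{equation}
On the black hole side $V_0>0$. On the cosmological side $2W-P_z=(R-zR_z)-2(1-\theta)R$, and $R-zR_z\ge0$ because $R/z$ is decreasing. This gives
\begin{equation}\label{well}
V^-dx\le\frac{2k\delta}{(z+\delta)^2}\,dz,\qquad V\ge P\Big(\hat L-\frac{2\epsilon}{w_*}\Big).
\end{equation}

Finally, the top of the barrier satisfies
\begin{equation}\label{xstar}
|x_*-x_0|\lesssim\frac N{1+\hat L},\qquad |x_*-x_0|\lesssim1\ \text{ if $x_*$ is on the black hole side}.
\end{equation}
Indeed, the value at $z=5/6$ shows that $V(x_*)\gtrsim\hat L+1/(1+\delta)$. So at $x_*$ either $P\gtrsim1$ or $k^2\theta\gtrsim1/(1+\delta)$. In the first case $w\gtrsim1$, and the distance is $O(1)$.

In the second case $k\gtrsim1$ and $\theta\asymp1/(1+\delta)$, because $\theta\lesssim1/(1+\delta)$ everywhere. On the black hole side this again gives $w\gtrsim1$. On the cosmological side it gives $w\gtrsim w_*$, so $1\lesssim k\lesssim we^N$, and the distance is $O(1+\ln(1/w))=O(N)$.

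When $\hat L$ exceeds a large absolute constant the first case holds, and $U'=-V_0'$ gives $y\lesssim1/\hat L$. This proves (\ref{xstar}).

\subsection{The outgoing solutions}

From now on
\begin{equation}\label{Sigma}
0\le\sigma\le\Sigma:=c_0\,\kappa/N^3 ,
\end{equation}
where the small absolute constant $c_0$ will be chosen last. We follow each outgoing solution inwards to a point where it still carries a definite flux. Let $v$ be its logarithmic derivative. We show that on each side there are a point $x_1\le x_0$ and a number $K$ with the following properties.

\begin{itemize}
\item[(a)] $\max(\kappa,\sqrt{\kappa\tau})\lesssim K\le1+\tau$.
\item[(b)] At $x_1$ we have $|v|^2+|\tau^2-V^+|\lesssim K^2$ and $\mathrm{Im}\,v\ge\frac12\min(\tau,K)$. If $\tau=0$, then also $\partial_sv\ge\frac12$.
\item[(c)] If $x_1<\xi\le x_0$ and $V\le\tau^2+K^2$ on $[x_1,\xi]$, then
\[
\xi-x_1\lesssim\frac NK,\qquad \int_{x_1}^\xi J\,V^-dx\lesssim1,
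\]
where $J=\min(x-x_1+1/K,\ x_0+1-x)$.
\item[(d)] If $\tau^2/(1+\hat L)$ exceeds an absolute constant, then $x_1=x_0$.
\end{itemize}

We use a large absolute constant $A$ to separate two ranges of frequency.

\paragraph{High frequencies, $\tau>12A\epsilon$.} Define
\[
q=\sqrt{\tau^2-U},\qquad \Xi=\tau y+q,\qquad \eta=\frac{k\tau\Xi}{q^3}.
\]
Wherever $U\le\tau^2/2$ we have $\eta\le6k/\tau$. In particular $\eta<1/A$ near the horizon. Also, $\eta$ diverges at a zero of $q$. Let $x_1$ be the first point at which $\eta=1/A$, or $x_0$ if there is none, and put $K=q(x_1)$. For $x\le x_1$ we have $q^2\ge Ak\tau$, and hence $q\ge Ak$. Properties (a) and (d) follow.

Until $A$ is fixed, all constants are independent of $A$. By (\ref{V0}), for $x\le x_1$,
\[
\mu=iq\,[1+O(1/A)],\qquad |\mathrm{Re}\,\mu|\lesssim\frac{\sigma\tau}q,\qquad |\mathcal E|\lesssim\frac{|V''|}{q^3}+\frac{V'^2}{q^5}.
\]
By (\ref{U}) and (\ref{V0}), $|V'|\lesssim k\tau\Xi$ and $|V''|\lesssim k^2\tau^2$. Thus $|\mu'/\mu^2|\lesssim1/A$. We split the integral $I$ of (\ref{I}) at the last point $\bar x\le x_1$ where $U\le\tau^2/2$.

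On $[\bar x,x_1]$ put $u=k_1\tau(x_1-x)$, the subscript denoting values at $x_1$. By (\ref{top}),
\[
q^2\asymp K^2+\Xi_1u+u^2,\qquad \Xi\lesssim\Xi_1+u .
\]
The exponential weight in (\ref{I}) is at most
\[
\exp\Big(\frac{C\sigma}{k_1}\int_0^u\frac{d\tilde u}{\sqrt{\Xi_1\tilde u+\tilde u^2}}\Big)\lesssim(1+u/\Xi_1)^{1/2},
\]
because $\sigma/k_1\le c_0$. Since $\Xi_1\ge K$, this interval contributes at most a constant times
\[
k_1\tau\int_0^\infty\frac{(\Xi_1+u)^2(1+u/\Xi_1)^{1/2}}{(K^2+\Xi_1u+u^2)^{5/2}}\,du
\lesssim k_1\tau\Big(\frac{\Xi_1}{K^3}+\frac1{\Xi_1^2}\Big)\lesssim\frac1A .
\]

On $x\le\bar x$ we have $q\asymp\tau$ and $|\mathcal E|\lesssim k^2(U+k^2\chi)/\tau^3$. By (\ref{dist}) and (\ref{Sigma}), the weight accumulated up to $\bar x$ is at most $\min(\bar w/w,k/w)^{1/(2N)}$. The weight across $[\bar x,x_1]$ is $O(\sqrt{\tau/\Xi_1})$. So this region contributes at most a constant times
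\[
\sqrt{\frac\tau{\Xi_1}}\;\frac{k_1}{\tau^3}\int_0^{\bar w}\Big[U+kw+\frac{k^2ww_*}{(w+w_*)^2}\Big]\min\Big(\frac{\bar w}w,\frac kw\Big)^{1/(2N)}\frac{dw}w .
\]
The integral is $O(\tau^2)$. For the first two terms this follows from $U+kw\lesssim\tau^2w/\bar w$. For the third it follows from $k\le\tau$ and $k/w\le e^N(1+w_*/w)$. The contribution is therefore $O(k_1/K)=O(1/A)$.

Hence $I\lesssim1/A$, and (\ref{LG}), (\ref{I}) give $v(x_1)=iK[1+O(1/A)]$. We now fix $A$ so that (b) holds.

For (c) we may assume $\eta(x_1)=1/A$. We claim that $\xi-x_1\lesssim1/K$. If $U(x_1)\le\tau^2/2$, then $k_1\ge\tau/(6A)$, so $w_1\ge\tau/(12A)$, and (\ref{dist}) proves the claim.

Otherwise, (\ref{dist}) still bounds the length of the part where $w\ge K$. Let $x\in[x_1,\xi]$ have $w\le K$. There $|V_0|\lesssim K^2$, so $U(x)-U(x_1)\lesssim K^2$. Apply (\ref{top}) to the pair $x_1<x$, with $u=k_1\tau(x-x_1)$. It gives $u^2\lesssim\tau y_1u\lesssim K^2$. Thus $\Xi_1u\lesssim K^2$, and $x-x_1\lesssim K^2/(k_1\tau\Xi_1)=A/K$. The claim follows.

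Now $kJ\lesssim1$ on $[x_1,\xi]$. Where $w\le\epsilon$ this follows from the claim, and where $w\ge\epsilon$ it follows from (\ref{dist}). So (\ref{well}) completes the proof of (c).

\paragraph{Low frequencies, $\tau\le12A\epsilon$.} Take $K=\epsilon$, which satisfies (a). Define $x_1$ by $w_1=c_2\min(w_*,\epsilon/\hat L)$, with $c_2$ small. By (\ref{U}) and (\ref{V0}) there is an absolute $c_1\in(0,1]$ such that
\[
|V(x)|\lesssim c_2\,\epsilon^2e^{-c_1\epsilon(x_1-x)},\qquad x\le x_1 .
\]
The function $\varphi=e^{-sx}\psi$ satisfies
\[
\varphi'(x)=\int_{-\infty}^xe^{-2s(x-\tilde x)}\,V\varphi\,d\tilde x,\qquad \varphi(-\infty)=1 .
\]
Iteration shows that $\varphi=1+O(c_2)$ throughout the half-plane $\mathrm{Re}\,s\ge-c_1\epsilon/4$. It also shows that $v(x_1)-s=\varphi'/\varphi$ is analytic and $O(c_2\epsilon)$ there. By Cauchy's estimate we can fix $c_2$ so that $|\partial_sv(x_1)-1|\le1/2$ for $\mathrm{Re}\,s\ge-c_1\epsilon/8$. Since $v$ is real for real $s$, this proves (b).

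For (c), suppose first that $\hat L\ge4\epsilon/w_*$. Then $V\ge U/2$ by (\ref{well}). So $V^-=0$, and $V(\xi)\lesssim\epsilon^2$ forces $w(\xi)\lesssim w_1$. By (\ref{dist}), $\xi-x_1\lesssim1/\epsilon$.

Suppose next that $\hat L<4\epsilon/w_*$. Then $w_1\asymp w_*$, and (\ref{dist}) gives both $x_0-x_1\lesssim N/\epsilon$ and $kJ\lesssim1+\ln(w/w_1)$. Only the cosmological side has $V^-\neq0$, and there $w_1\asymp\min(\delta,1)$. By (\ref{well}),
\[
\int JV^-dx\lesssim\int_{w_1}^1\Big(1+\ln\frac z{w_1}\Big)\frac{\delta\,dz}{(z+\delta)^2}\lesssim1 .
\]
This completes the proof of (a)--(d).

\subsection{Oscillatory modes}

Let $\psi$ be a QNM satisfying (\ref{Sigma}). Return to the usual orientation of $x$. Let $x_1\le x_0\le x_2$ and $K_1,K_2$ be the data constructed on the two sides, and put $K=\min(K_1,K_2)$. We show that
\begin{equation}\label{mass}
\int_{x_1}^{x_2}|\psi|^2dx\lesssim\frac{N^3}K\,S,\qquad S=|\psi(x_1)|^2+|\psi(x_2)|^2>0 .
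\end{equation}

We may assume $x_1<x_2$. Then (a) and (d) give $K_i\lesssim(1+\hat L)^{1/2}$, and (\ref{xstar}) gives $|x_*-x_0|\lesssim N/K_i$. Let $\hat x$ be the point of $[x_1,x_2]$ nearest to $x_*$. The function $V^+$ is nondecreasing as we move from either $x_i$ to $\hat x$. By (c), the part of that path on which $V<\tau^2+K_i^2$ has length $O(N/K_i)$.

Let $\xi_i$ be the first point of the path with $V\ge\tau^2$, or $\hat x$ if there is none. We apply (\ref{growth}) between $x_i$ and $\xi_i$, with initial data given by (b). In the exponent, the contribution of $V^-$ is $O(1)$ by (c) and the second part of (\ref{xstar}). The remaining contribution is $O((\sigma^2+\sigma\tau)N^2/K_i^2)=O(1)$ by (a) and (\ref{Sigma}). Hence $|\psi|^2\lesssim N^2S$ on these two intervals.

If $\xi_1<\xi_2$, then between these points
\[
(|\psi|^2)''\ge2(V-\tau^2)|\psi|^2\ge0 ,
\]
so the bound $|\psi|^2\lesssim N^2S$ holds on all of $[x_1,x_2]$. On the subinterval where $V\ge\tau^2+K^2$, the maximum principle shows that $|\psi|^2$ decays at rate $K$ away from the ends. This subinterval contributes $O(N^2S/K)$ to the integral. Its complement has length $O(N/K)$. This proves (\ref{mass}).

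Inserting (b) and (\ref{mass}) into the flux identity (\ref{flux}), and using (a), we find
\[
\kappa\tau\lesssim K\min(\tau,K)\lesssim\sigma\tau N^3\le c_0\,\kappa\tau .
\]
The implied constants do not depend on $c_0$ once it is small. For small enough $c_0$ we conclude that $\tau=0$. Thus every QNM in the strip (\ref{Sigma}) is purely damped.

\subsection{Purely damped modes}

Let $s=-\sigma$ be real. By (\ref{phi}), $Z=r^2f\phi_r/\phi$ obeys
\begin{equation}\label{Z}
Z_r=L+\frac{\sigma^2r^4-Z^2}{r^2f}.
\end{equation}
For the two outgoing solutions write $Z_1=-\sigma r^2+Y_1$ and $Z_2=\sigma r^2-Y_2$. Let $\rho$ denote $r-r_h$ and $r_c-r$ respectively. Then
\begin{equation}\label{Y}
\frac{dY}{d\rho}=L\pm2\sigma r+\frac{Y(2\sigma r^2-Y)}{r^2f},\qquad Y|_{\rho=0}=0,
\end{equation}
with the upper sign for $Y_1$. The initial slopes are
\begin{equation}\label{slopes}
\frac{L+2\sigma r_h}{1-\sigma/\kappa_h}\qquad\text{and}\qquad\frac{L-2\sigma r_c}{1-\sigma/\kappa_c}.
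\end{equation}
We follow both solutions to the midpoint $r_m=(r_h+r_c)/2$. The factor $(1-r_-/r)(1+r_n/r)$ of $f$ is concave in $1/r$, so it is smallest at a horizon. Hence
\[
f\ge\frac{2\kappa(r-r_h)(r_c-r)}{r_c-r_h}\ge\kappa\rho .
\]

Put $B=2L+4\sigma r_c$. If $B=0$, both $Y_i$ vanish. If $B>0$ and $\sigma\le\kappa/21$, then
\[
0<Y_1<B\rho,\qquad -4\sigma r_c\rho<Y_2<B\rho .
\]
These inequalities hold initially by (\ref{slopes}), and none can fail later:
\begin{itemize}
\item At $Y=B\rho$ the right side of (\ref{Y}) is at most $B/2+2\sigma B/\kappa<B$.
\item At $Y_1=0$ it is positive.
\item At $Y_2=-4\sigma r_c\rho$ it is at least $L-2\sigma r_c-40\sigma^2r_c/\kappa>-4\sigma r_c$.
\end{itemize}
So neither solution vanishes on its half, and the QNMs are the zeros of $F=Z_1(r_m)-Z_2(r_m)=r_m^2(v_1+v_2)$. Integrating (\ref{Y}) over the two halves gives
\[
F=L(r_c-r_h)-\sigma(r_c^2+r_h^2)+\int_{r_h}^{r_c}\frac{Y(2\sigma r^2-Y)}{r^2f}\,dr .
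\]

The part of the integral linear in $Y$ is at most $2\sigma B(r_c-r_h)/\kappa$ in modulus. For the quadratic part we use
\[
\int_{r_h}^{r_m}\frac{\rho^2dr}{r^2f}\le\frac{2(N-1)}{H^2(r_c-r_-)}\le\frac{N(r_c-r_h)^2}{\kappa_cr_c^2},\qquad
\int_{r_m}^{r_c}\frac{\rho^2dr}{r^2f}\le\frac{(r_c-r_h)^2}{2\kappa r_c^2}.
\]
The first estimate follows from (\ref{roots}) and $1-1/N\le1-e^{1-N}=(r_c-r_h)/(r_c+r_n)$. The second follows from $f\ge\kappa\rho$. Since $BD\le2DL+4\sigma$, we arrive at
\begin{equation}\label{F}
\frac F{r_c^2+r_h^2}=DL-\sigma+O\Big(\frac N\kappa(DL+\sigma)^2\Big).
\end{equation}

By comparison in (\ref{Y}), $F$ is strictly increasing in $L$. At $\sigma=0$ it vanishes only for $L=0$. For $0<\sigma\le\Sigma$, (\ref{F}) shows that $F>0$ when $DL=2\sigma$. Any zero therefore has $DL\le2\sigma$, and (\ref{F}) then gives $|DL-\sigma|\lesssim N\sigma^2/\kappa\le c_0\sigma$. Conversely, if $0<DL\le\Sigma/2$, then $F$ changes sign between $\sigma=0$ and $\sigma=2DL$, so a zero exists.

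It remains to prove uniqueness. At a zero of $F$ the mode $\psi$ is real and has no nodes. Differentiating the Riccati equation gives $(\psi^2\partial_sv_1)'=2s\psi^2=-(\psi^2\partial_sv_2)'$. Therefore
\[
\psi^2\,\partial_s(v_1+v_2)=\psi(x_1)^2\partial_sv_1(x_1)+\psi(x_2)^2\partial_sv_2(x_2)-2\sigma\int_{x_1}^{x_2}\psi^2dx .
\]
By (a), (b) and (\ref{mass}), the right side is at least $(\frac12-Cc_0)S>0$. So $\partial_\sigma F<0$ at every zero in $[0,\Sigma]$. There is thus at most one zero, and it is simple. We have proved our main result.

\begin{theorem}
There are absolute constants $c_0,C>0$ with the following property. Take any neutral or charged de Sitter dRGT black hole and any $l\ge0$. Define $\kappa,N,D$ by (\ref{defs}), and let $\Sigma=c_0\kappa/N^3$. Then the multipole $l$ has at most one quasinormal frequency with $\mathrm{Im}\,\omega\ge-\Sigma$. If it exists, it is simple and equals $-i\sigma_l$, with $\sigma_l\ge0$ and
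\begin{equation}\label{main}
\big|\sigma_l-D\,l(l+1)\big|\le\frac{CN}\kappa\,\big[D\,l(l+1)\big]^2 .
\end{equation}
It exists if $Dl(l+1)\le\Sigma/2$, and it does not exist if $Dl(l+1)>2\Sigma$.
\end{theorem}

The frequencies $-iDl(l+1)$ are those of the heat equation $\partial_t\Phi=D\Delta_{S^2}\Phi$. For $l=0$ the mode is the constant solution.

The theorem includes the Reissner-Nordstr\"om-de Sitter family, $\gamma=\zeta=0$. There (\ref{roots}) gives $r_n<3r_c$ and $Hr_c\le1$, so $\kappa\le4D$ and no diffusive mode with $l\ge1$ lies in the strip. Since $N<2$, every nonzero frequency has damping greater than $c_0\kappa/8$. This holds uniformly up to the extremal, Nariai and small-mass limits.

\section{Dependence on the graviton mass}

We now fix $M,Q,c,\alpha,\beta$ and vary $m_g$, as in \cite{PK}. Implied constants may depend on the fixed parameters and on $l$. Write
\[
f=1-\frac{2M}r+\frac{Q^2}{r^2}+m_g^2\,g(r),\qquad g(r)=-g_2(r-a)(r-b),
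\]
where $g_2=-(1+\alpha+\beta)>0$. We take the zeros of $g$ to be real, with $a\le b$ and $b>0$. Otherwise $g<0$ for all $r>0$, and no fixed radius remains in a static region as $m_g$ grows.

\subsection{Neutral dRGT black hole}

The horizons at large $m_g$ are read off from $f=0$. There are four cases.

\begin{itemize}
\item[(i)] $a<0$, that is, $\zeta>0$. Then $r_h\sim2M/\zeta$, $r_c\to b$ and $r_n\to-a$. Hence $\kappa\asymp m_g^2$ and $N$ is bounded. The parameters tabulated in \cite{PK} are of this type.
\item[(ii)] $a=0$, that is, $\alpha=-3\beta$. Then $\gamma=m_g^2g_2b$, $r_h\sim r_n\sim\sqrt{2M/\gamma}$ and $r_c\to b$. Hence $\kappa\sim\gamma/2$ and $N=\ln m_g+O(1)$.
\item[(iii)] $0<a<b$. Then $r_h\to a$, $r_c\to b$, $\kappa\asymp m_g^2$ and $N$ is bounded.
\item[(iv)] $a=b$, where we assume that $f_0=1-2M/a+Q^2/a^2$ is positive. The horizons are at $a\pm m_g^{-1}\sqrt{f_0/g_2}+O(m_g^{-2})$. Hence $\kappa\asymp m_g$ and $N\to1$. An example is $\alpha=\beta=-1$ with $c>M$, for which $g=-(r-2c)^2$.
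\end{itemize}

In every case $\Sigma\to\infty$ while $D$ stays bounded. The consequences are collected in Theorem 3 below.

\paragraph{Optimality of the strip.} Consider case (ii). Measure $\omega$ in units of $\gamma$ and $x$ in units of $1/\gamma$. Then $(\ln r)'=W$, where
\[
W=1+\frac1{\gamma r}-\frac{2M}{\gamma r^2}-\frac rb,\qquad
V=W\Big(1+\frac L{\gamma r}+\frac{2M}{\gamma r^2}-\frac{2r}b\Big).
\]
Since $\gamma r_h\to\infty$, both $W$ and $V$ equal $1+O(r_h/r+r/r_c)$. The potential is thus a plateau. Its edges, at $r=\sqrt2\,r_h$ and $r=r_c/2$, are a tortoise distance $T=N+O(1)$ apart.

Let $\xi$ be the distance from one edge, measured into the plateau. As $m_g\to\infty$ we obtain the Eckart potentials \cite{Eckart}
\[
W=\frac1{1+e^{-j\xi}},\qquad V=W+j^2\vartheta(1-\vartheta)\,W(1-W).
\]
Here $(j,\vartheta)=(2,\frac12)$ at the inner edge and $(1,2)$ at the outer edge.

Cut the exact potential at $r=\sqrt{r_hr_c}$, and continue each half by the constant $1$. Each half then differs from the unit step by at most $Ce^{-|\xi|/C}$, uniformly in $m_g$. Put $\omega=\sqrt{1+\nu^2}$. Beyond the cut, the outgoing solution is
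\[
\mathcal A\,\nu^{-1}\sin\nu\xi+\mathcal B\cos\nu\xi .
\]
By the Volterra equation and dominated convergence, $\mathcal A$ and $\mathcal B$ are analytic in $\nu^2$ on a fixed disc about $0$, and converge there uniformly to their Eckart values.

At $\nu=0$ the outgoing Eckart solution is
\[
W^{-i/j}\,{}_2F_1\Big(\vartheta-\frac ij,\ 1-\vartheta-\frac ij;\ 1-\frac{2i}j;\ W\Big).
\]
Its logarithmic behaviour at $W=1$ gives
\[
\mathcal A=\frac{j\,\Gamma(1-2i/j)}{\Gamma(\vartheta-i/j)\,\Gamma(1-\vartheta-i/j)}\ne0 .
\]
The conserved flux $\mathrm{Im}\,\bar\psi\psi'=-1$ gives $\mathrm{Im}(\mathcal B/\mathcal A)=|\mathcal A|^{-2}$. By the reflection formula, this equals $\frac\pi2\tanh\frac\pi2$ at the inner edge and $\pi\coth\pi$ at the outer edge.

For small $\nu$ and large $m_g$, the two solutions are therefore proportional to $\sin\nu(\xi+\ell_i)$. The lengths $\ell_i=\nu^{-1}\arctan(\nu\mathcal B/\mathcal A)$ are analytic and uniformly bounded. The solutions match at the cut if
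\[
\nu\,(T+\ell_1+\ell_2)=n\pi .
\]
For fixed $n\ge1$ and large $T$, the map $\nu\mapsto n\pi/(T+\ell_1+\ell_2)$ is a contraction of a small disc. Its fixed point has $\mathrm{Re}\,\nu\sim n\pi/T$ and $\mathrm{Im}\,\nu\sim-n\pi\,\mathrm{Im}(\ell_1+\ell_2)/T^2$. Restoring the units gives the following result.

\begin{theorem}
In case (ii), for each fixed $l\ge0$ and $n\ge1$, there is a quasinormal frequency such that, as $m_g\to\infty$,
\begin{gather*}
\mathrm{Re}\,\omega=\gamma\Big[1+\frac{\pi^2n^2+o(1)}{2N^2}\Big],\\
\mathrm{Im}\,\omega=-\frac{\pi^3n^2\gamma}{N^3}\Big[\coth\pi+\tfrac12\tanh\tfrac\pi2+o(1)\Big].
\end{gather*}
Since $\gamma\sim2\kappa$, the factor $N^3$ in Theorem 1 cannot be replaced by any function which is $o(N^3)$.
\end{theorem}

These are long-lived modes of the kind observed numerically in \cite{Konoplya}.

\paragraph{An explicit bound at finite $m_g$.} A slow mode can also be located without unspecified constants. Suppose that $\kappa_c<\kappa_h$, which by (\ref{roots}) always holds when $Q=0$. We show that
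\begin{equation}\label{explicit}
\text{if } 0<L<2\kappa_cr_c,\text{ there is a QNM } \omega=-i\sigma \text{ with } 0<\sigma<\min(\kappa_c,L/r_c).
\end{equation}
The Wronskian $\mathcal W=\phi_1\phi_2(Z_1-Z_2)$ is real and continuous for $0\le\sigma<\kappa_c$. For $0\le\sigma\le\kappa_c$, (\ref{Y}) gives $Y_1>0$, and hence $\phi_1>0$, on all of $(r_h,r_c)$. At $\sigma=0$ we also have $Y_2>0$, so $\mathcal W>0$.

If $L/r_c<\kappa_c$, take $\sigma=L/r_c$. Then $Z_1<Lr$ everywhere, because (\ref{Z}) gives $Z_r<L$ wherever $Z=Lr$ and $r<r_c$. At $r_c$ the function $Z_2$ equals $Lr_c$, and its slope is $2L-L/(1-\sigma/\kappa_c)<L$. So $Z_2>Lr>Z_1$ just inside $r_c$, and $\mathcal W<0$.

Otherwise let $\sigma\uparrow\kappa_c$. By (\ref{slopes}), the Frobenius series of $\phi_2$ is a positive multiple of
\[
e^{\sigma x}\Big[1+\frac{L-2\sigma r_c}{2r_c^2(\kappa_c-\sigma)}\,(r_c-r)+\cdots\Big].
\]
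Thus $(\kappa_c-\sigma)\phi_2$ tends to a negative multiple of the solution $\tilde\phi\sim e^{-\kappa_cx}$. For this solution, $\tilde Y=\tilde Z+\kappa_cr^2$ obeys the equation of $Y_1$ and vanishes at $r_c$, with slope $L/2+\kappa_cr_c>0$. So $\tilde Z<Z_1$ just inside $r_c$, and $\mathcal W\to-\infty$. In both cases $\mathcal W$ changes sign, which proves (\ref{explicit}).

As an example take the first $m_g=1$ row of Table 2 of \cite{PK}, where $f=4.1-2/r-r-r^2/30$. The signs of $f$ give $3.1<r_c<3.2$, so $2\kappa_cr_c>3$ and $\kappa_c<0.52$. This black hole therefore has a purely damped $l=1$ mode with $\sigma<0.52$. The modes tabulated for it, with $l=2,3$, have $\sigma>1.02$.

\subsection{Charged dRGT black hole}

Let $Q\ne0$. If $a\le0$, the black hole exists only for a bounded range of $m_g$. Indeed, $1-2M/r+Q^2/r^2$ is positive for small $r$, and $g>0$ on $(0,b)$. So for large $m_g$ the function $f$ has just one positive zero, near $b$. Theorem 1 applies throughout the range where the black hole exists. For the charged black holes tabulated in \cite{PK} we have $\gamma<0$, so the strip has width at least $c_0\kappa/8$.

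If $a>0$, the asymptotics in (iii) and (iv) hold for any $Q$. In all four cases $\Sigma\to\infty$ and $ND/\kappa\to0$. Theorem 1 then gives $\sigma_l\sim Dl(l+1)$ for each fixed $l\geq1$. Moreover, any diffusive mode with $l\ge2$ has $\sigma_l\ge\frac23Dl(l+1)\ge4D$, whereas $\sigma_1\sim2D$. This proves the following result.

\begin{theorem}
Let $m_g\to\infty$ in one of the cases of the table. For each fixed $l\ge1$, exactly one quasinormal frequency stays bounded, namely $-i\sigma_l$ with $\sigma_l\sim D_*\,l(l+1)$. Every mode other than the diffusive ones has damping at least a constant times the last column, uniformly in the multipole and the overtone. For all large $m_g$, the least damped nonzero frequency of the whole spectrum is $-i\sigma_1\sim-2iD_*$.
\end{theorem}

\begin{center}
\begin{tabular}{|l|c|c|c|}
\hline
Case & Charge & $D_*$ & Other modes\\
\hline
(i) $a<0$ & $Q=0$ & $1/b$ & $m_g^2$\\
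(ii) $a=0$ & $Q=0$ & $1/b$ & $m_g^2/\ln^3m_g$\\
(iii) $0<a<b$ & any & $(b-a)/(a^2+b^2)$ & $m_g^2$\\
(iv) $a=b$, $f_0>0$ & any & $\sqrt{f_0/g_2}\,/(a^2m_g)$ & $m_g$\\
\hline
\end{tabular}
\end{center}

\section{Conclusion}

We have described the slowly damped scalar spectrum of all neutral and charged de Sitter dRGT black holes. Up to damping $c_0\kappa/N^3$ it consists only of simple diffusive modes, at most one in each multipole, with diffusion constant $(r_c-r_h)/(r_c^2+r_h^2)$. The long-lived modes of the black holes with $\alpha=-3\beta$ show that the power of $N$ is optimal.

The growth with $m_g$ reported in \cite{PK} holds asymptotically for every nondiffusive mode. It fails for the fundamental mode, whose decay rate tends to a finite limit, or falls like $1/m_g$ when $g$ has a double zero.

The constants of Theorem 1 are absolute, but we have not evaluated them. We do not claim that an individual frequency is monotone at finite $m_g$. Our results concern a test scalar field, and the gravitational perturbations and the $P$-$V$ analysis of \cite{PK} are not treated here.

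\end{document}
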